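\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,framed,hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\tP}{\widetilde{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Sampling Correctors for Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{sampling corrector} for independence receives samples from a distribution on $[n]^k$ that is $\eps$-close to a product distribution. It must output independent samples from an exact product distribution close to the original. Taking each coordinate from a different sample costs $k$ inputs per output. In 2016, Canonne asked whether this rate can be improved for $k=2$, either per output or amortized over $q=o(n)$ outputs.

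We settle this question. If the corrected distribution must lie within total variation distance $\alpha$ of the original, then for $1/\eps\ll q\ll n$ the rate is at least $k(1-\alpha)^{1/k}-o(1)$, and this constant is attained as $\eps\to0$. In particular, no constant rate below $k$ is possible when $\alpha=O(\eps)$. The answer changes for slightly larger $q$. For fixed $k$, we give a corrector with exactly independent outputs whose rate is $1+o(1)$ once $q\gg n\log n$, however small $\eps$ is. We also prove that rate $1$ is optimal until $q$ reaches order $n/\eps^2$, the cost of learning the marginals.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

Algorithms that work with random samples often rely on a structural property of the source, such as monotonicity of its density or independence of its coordinates. A real source may have the property only approximately. If it is at total variation distance $\eps$ from a distribution with the property, then an algorithm that reads many more than $1/\eps$ samples can lose all of its guarantees.

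Canonne, Gouleakis, and Rubinfeld~\cite{CGR18} introduced \emph{sampling correctors} to address this. A corrector sits between the source and the algorithm. It reads samples from the imperfect distribution and outputs samples from a nearby distribution that has the property exactly. One way to build a corrector is to learn a good hypothesis and then sample from it, but this is expensive on a large domain. The aim is to find correctors that are cheap when fewer outputs are needed than the number of samples that learning would consume.

\subsection{This Work: The Rate of Correcting Independence}

Independence has a very simple corrector. Given two samples $(x,y)$ and $(x',y')$ from a distribution $P$ on $[n]\times[n]$, output $(x,y')$. The result is distributed as the product of the marginals of $P$, which is $3\eps$-close to $P$ whenever $P$ is $\eps$-close to a product distribution~\cite{BFF01}. The \emph{rate} of this corrector, meaning its number of inputs per output, is $2$: it discards half of what it reads. Canonne posed the following question, which is Problem~69 in the list of open problems in sublinear algorithms.

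\begin{question}[\cite{Can16}]\label{q:main}
Let $P$ be an unknown distribution on $[n]\times[n]$ that is $\eps$-close to a product distribution. Can one provide independent samples from a product distribution $O(\eps)$-close to $P$ at a rate $r<2$? Is this possible if the rate is amortized over $q=o(n)$ outputs?
\end{question}

A tempting way to use the discarded coordinates is to draw $q$ samples and shuffle their second coordinates. Each resulting pair has nearly the right distribution. However, the pairs are not independent of one another, since the collection of first coordinates remains correlated with the collection of second coordinates. Question~\ref{q:main} asks whether some other procedure can remove this correlation. Such a procedure has a good deal of freedom: it may duplicate values, invent new ones, and let the corrected distribution depend on the data.

We answer both parts of the question, for any fixed number of coordinates. We also show that, for larger $q$, the discarded coordinates can be put to use long before learning becomes possible.

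\subsection{Related Work}

\paragraph{Correctors and Testers}
Sampling correctors are the distributional counterpart of reconstruction procedures for functions~\cite{ACCL08,SS10}. The work~\cite{CGR18} relates them to learning and testing, with monotonicity as its main example. Testing independence is well understood; see~\cite{BFF01,DK16}, and~\cite{AAS26} for a recent variant. For \emph{correcting} independence, we know of no earlier upper bound beyond the two methods described above, and of no earlier lower bound that excludes rate $1$.

\paragraph{Sample Amplification and Broken Samples}
Sample amplification~\cite{AGSV20,AGHSV24} asks to turn $m$ samples into more than $m$ points that look like independent samples from the \emph{same} distribution. Our Theorem~\ref{thm:one} is a bound of this type in which the target distribution is allowed to move. The dependence that survives shuffling is studied in statistics as the broken sample problem~\cite{DG80,BH05}.

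\paragraph{Techniques from Earlier Work}
Our main lower bound reads an independent Poisson number of values from each coordinate, as in the testers for product distributions of Canonne, Diakonikolas, Kane, and Stewart~\cite{CDKS17}. It then applies unbiased estimators of suitably chosen polynomials to the counts, a method developed for estimating symmetric properties~\cite{VV11,WY19}. Our corrector stores samples in queues to simulate conditional draws, a device used for instance in~\cite{MLBP15,SST25}. The hard instances for Theorem~\ref{thm:one} are those of Paninski~\cite{Pan08}.

\subsection{Basic Notation and Definitions}

For a distribution $P$ on $[n]^k$, we write $P_1,\dots,P_k$ for its marginals and $P^{\otimes q}$ for the law of $q$ independent samples. We say that $P$ is \emph{$\eps$-close to independent} if $\dtv(P,R)\le\eps$ for some product distribution $R=R_1\otimes\dots\otimes R_k$.

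\begin{definition}[Corrector]\label{def:online}
An \emph{$(\eps,\alpha,\delta)$-corrector} is a randomized algorithm that has sample access to a distribution $P$ on $[n]^k$ and outputs a point of $[n]^k$ on each request. Whenever $P$ is $\eps$-close to independent, there must be a random product distribution $\tP$, defined jointly with the run of the algorithm, such that:
\begin{itemize}
\item (Exactness) conditioned on $\tP$, the outputs are independent samples from $\tP$;
\item (Closeness) $\dtv(\tP,P)\le\alpha$ with probability at least $1-\delta$.
\end{itemize}
\end{definition}

Our algorithms satisfy this definition. Our lower bounds hold for the following weaker one, in which the algorithm sees all its input at once and its output need only be approximately correct.

\begin{definition}[Batch corrector]\label{def:batch}
A \emph{batch $(\eps,\alpha,\delta)$-corrector} with $m$ inputs and $q$ outputs is a randomized map from $([n]^k)^m$ to $([n]^k)^q$ with the following property. Whenever $P$ is $\eps$-close to independent and the input has law $P^{\otimes m}$, the law of the output is within total variation distance $\delta$ of a mixture of laws $\tP^{\otimes q}$, where each $\tP$ is a product distribution with $\dtv(\tP,P)\le\alpha$. Its \emph{rate} is $m/q$.
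\end{definition}

The mixture may depend on $P$ arbitrarily, and the algorithm need not know it.

\section{Our Results and Techniques}\label{sec:results}

\subsection{Main Results}

We first record the two known methods, which serve as our baselines. The short proof is in Appendix~\ref{sec:omitted}.

\begin{fact}\label{fact:baseline}
Let $P$ be $\eps$-close to independent. Then (i) $\dtv(P,P_1\otimes\dots\otimes P_k)\le(k+1)\eps$, so there is an $(\eps,(k+1)\eps,0)$-corrector of rate $k$; and (ii) there is an $(\eps,(2k+1)\eps,\delta)$-corrector that draws $O((n+\log(k/\delta))/\eps^2)$ samples in total.
\end{fact}

Our first theorem shows that method (i) is essentially optimal for $q=o(n)$. An algorithm that tries to do better has error close to $1$.

\begin{theorem}[Lower Bound for Small Batches]\label{thm:lower}
For every $k\ge2$ and $\eta\in(0,1)$ there is a constant $C$ such that the following holds for all $n,q\geq 1$, $\eps\in(0,1/2]$ and $\alpha\in[0,1]$. If a batch $(\eps,\alpha,\delta)$-corrector on $[n]^k$ has $q$ outputs and rate at most $k(1-\alpha)^{1/k}-\eta$, then
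\[
\delta\;\ge\;1-C\left(\sqrt{\frac qn}+\frac1{\eps q}\right).
\]
\end{theorem}

The term $1/(\eps q)$ cannot be removed, because returning the input unchanged is a batch $(\eps,\eps,\eps q)$-corrector. The theorem extends to correctors that decide adaptively how many samples to draw.

\begin{corollary}\label{cor:online}
Fix $k\ge2$, $\eta\in(0,1)$ and $\delta<1$. Let $n\to\infty$ with $q=o(n)$, $\eps\le 1/2$ and $\eps q\to\infty$. Every $(\eps,\alpha,\delta)$-corrector has an input, $\eps$-close to independent, on which with probability at least $1-\delta-o(1)$ it draws more than $(k(1-\alpha)^{1/k}-\eta)q$ samples to produce its first $q$ outputs.
\end{corollary}

The constant is sharp. For $\alpha\ge(k+1)\eps$, a small change to method (i) has expected rate $k(1-\alpha+(k+1)\eps)^{1/k}$ (Proposition~\ref{prop:simple}). This answers Question~\ref{q:main}. For $k=2$ and $\alpha=O(\eps)$, the rate can be lowered to $2-O(\eps)$ and no further, so \emph{no constant rate $r<2$ is achievable for all $\eps$, even with amortization over $o(n)$ outputs}. A bound per output implies an amortized bound for every $q$, so the first part of the question is covered too, even if $o(n)$ samples of preprocessing are free.

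One might expect rate $k$ to remain optimal until method (ii) takes over at $q\approx n/\eps^2$. Our second theorem shows that it does not.

\begin{theorem}[A Corrector of Rate Close to One]\label{thm:upper}
For all $n,k\ge2$ and $\eta,\delta\in(0,1)$ there is an efficient algorithm that is an $(\eps,(k+1+\eta k)\eps,\delta)$-corrector for every $\eps\ge0$. With probability at least $1-\delta$, for all $q$ simultaneously, it produces its first $q$ outputs from at most
\[
(1+\eta)\,q+O\!\left(\frac{k^3\,n\log(kn/\delta)}{\eta^2}\right)
\]
samples.
\end{theorem}

The algorithm is not given $\eps$, and its cost does not depend on $\eps$. Its accuracy matches that of method (i) up to a factor $1+\eta$. Our last theorem shows that its rate cannot be improved until learning becomes possible.

\begin{theorem}[Lower Bound for Large Batches]\label{thm:one}
For every $\eta\in(0,1)$ there is $c>0$ such that the following holds. If $n,q\ge1/c$, $\alpha\le c$ and $\alpha^2q\le cn$, then every batch $(0,\alpha,1/2)$-corrector on $[n]^k$ with $q$ outputs has rate at least $1-\eta$.
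\end{theorem}

In summary, fix $k$, let $\delta=1/3$ and $\alpha=C'\eps$ for a constant $C'\ge2k+1$, and let $n\to\infty$ and $\eps\to0$. The optimal rate of a batch corrector is then as follows.
\begin{center}
\begin{tabular}{l|c|l|l}
Number of outputs & Optimal rate & Upper bound & Lower bound\\\hline
$1/\eps\ll q\ll n$ & $k-o(1)$ & Fact~\ref{fact:baseline}(i) & Theorem~\ref{thm:lower}\\
$n\log n\ll q\ll n/\eps^2$ & $1\pm o(1)$ & Theorem~\ref{thm:upper} & Theorem~\ref{thm:one}\\
$q\gg n/\eps^2$ & $o(1)$ & Fact~\ref{fact:baseline}(ii) &
\end{tabular}
\end{center}
We do not determine where between $n$ and $n\log n$ the first transition occurs.

\subsection{Overview of Techniques}

\paragraph{Lower Bound}
Take $k=2$. In our hard instance, an $\eps$ fraction of the samples are edges of a hidden matching, and the rest come from a product distribution. With $o(n)$ samples, most values are seen only once, so the corrector cannot tell the two kinds of sample apart.

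Consider a matching edge $(x,y)$ and count the occurrences of $x$ and of $y$ in the output. Under a product distribution, the two counts behave like independent Poisson variables. Whatever their means $a$ and $a'$ are, $aa'\le a^2/2+a'^2/2$. Hence the counts $(1,1)$ are no more likely than $(2,0)$ and $(0,2)$ together. A corrector that often uses both ends of a matching edge must therefore also duplicate values. As it cannot recognize these edges, it must treat ordinary samples the same way. But frequent duplicates mean that $\tP$ has much of its mass on a few values, and so is far from $P$. To obtain the sharp constant, we replace this quadratic inequality by one derived from Laguerre polynomials.

\paragraph{Upper Bound}
Call the second coordinate of a sample its \emph{label}. We output the labels in the order they arrive, and store each first coordinate in a queue indexed by its label. To output a first coordinate, we choose a queue at random from a fixed distribution $w$ and take its front element. This choice is independent of the labels we output, so the two output streams are exactly independent.

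The queues stay nonempty if $w$ is slightly below the true label distribution, and this needs only a crude estimate. A crude estimate is also accurate enough: since $P$ is close to independent, reweighting the labels barely changes the distribution of the first coordinate. This is why the cost does not depend on $\eps$.

\subsection{Organization}
Section~\ref{sec:prelim} collects the tools we use. Section~\ref{sec:small} treats small batches and proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:online}. Section~\ref{sec:large} treats large batches and proves Theorems~\ref{thm:upper} and~\ref{thm:one}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Total Variation Distance}
Taking marginals does not increase $\dtv$, and $\dtv(\bigotimes_jP_j,\bigotimes_jR_j)\le\sum_j\dtv(P_j,R_j)$. If $\varphi$ takes values in an interval of length $B$, then $|\E_P\varphi-\E_R\varphi|\le B\,\dtv(P,R)$.

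\paragraph{Tail Bounds}
We use Ville's inequality: a nonnegative supermartingale that starts at $1$ ever reaches $B$ with probability at most $1/B$. We also use Hoeffding's inequality: for a uniformly random sign vector $\sigma$, a fixed vector $v\neq0$ and $t>0$, we have $\Pr[\langle\sigma,v\rangle\ge t]\le\exp(-t^2/(2\|v\|_2^2))$.

\paragraph{Poissonization}
Consider an infinite sequence of independent samples from a product distribution $\tP$, and let $q_1,\dots,q_k$ be independent $\Poi(\mu)$ variables. Let $N_j(x)$ be the number of samples among the first $q_j$ whose $j$-th coordinate is $x$. Then $N_j(x)\sim\Poi(\mu\tP_j(x))$, and these counts are independent over all pairs $(j,x)$.

\paragraph{Laguerre Polynomials}
The Laguerre polynomial of degree $d$ is $L_d(a)=\sum_{N=0}^d(-1)^N\binom dN a^N/N!$.

\begin{fact}[{\cite[Section 5.1 and (7.21.3)]{Sze75}}]\label{fact:laguerre}
For all $d\ge0$ and $a\ge0$, we have $|L_d(a)|\le e^{a/2}$ and $L_d'(a)=-\sum_{i=0}^{d-1}L_i(a)$.
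\end{fact}

\paragraph{Relation between the Two Definitions}
The next fact is proved in Appendix~\ref{sec:omitted}.

\begin{fact}\label{fact:truncate}
Let $\delta<1$. Suppose that on every input $\eps$-close to independent, an $(\eps,\alpha,\delta)$-corrector produces its first $q$ outputs from at most $m$ samples with probability at least $u$. Then there is a batch $(\eps,\alpha,\delta+1-u)$-corrector with $m$ inputs and $q$ outputs.
\end{fact}

\section{Correcting Small Batches}\label{sec:small}

In Section~\ref{ssec:simple} we give the corrector that attains the constant $k(1-\alpha)^{1/k}$ as $\eps\to0$. In Section~\ref{ssec:lower} we prove the matching lower bound.

\subsection{Correction Algorithm}\label{ssec:simple}

\begin{proposition}\label{prop:simple}
For $(k+1)\eps\le\alpha\le1$, there is an $(\eps,\alpha,0)$-corrector that draws $k(1-\alpha+(k+1)\eps)^{1/k}$ samples per output in expectation.
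\end{proposition}
\begin{proof}
Let $u=(1-\alpha+(k+1)\eps)^{1/k}$. On each request, treat the coordinates independently. With probability $u$, copy coordinate $j$ from a fresh sample; otherwise set it to $1$. The outputs are independent samples from a fixed product distribution. Its distance from $P_1\otimes\dots\otimes P_k$ is at most $1-u^k=\alpha-(k+1)\eps$, and Fact~\ref{fact:baseline}(i) completes the proof.
\end{proof}

\subsection{Sample Complexity Lower Bound}\label{ssec:lower}

We now prove Theorem~\ref{thm:lower}. We define a random instance, together with a test that knows the instance. The test will accept samples from every product distribution close to the instance, and reject the output of every algorithm of small rate.

\paragraph{Parameters}
Set
\[
\rho=k(1-\alpha)^{1/k},\qquad \theta=\frac{\eta}{30k},\qquad d=\left\lceil\frac{2k}\theta\right\rceil,\qquad \lambda=\frac{\theta}{d+1},\qquad \nu=\sqrt{\frac qn}+\frac1{\eps q}.
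\]
In this subsection, $O(\cdot)$ hides constants that depend only on $k$ and $\eta$. We must show that $\delta\ge1-O(\nu)$, so we may assume that $\nu$ is smaller than any given positive constant depending on $k$ and $\eta$. Note that $1/q\le\nu$.

The corrector has at most $(\rho-\eta)q$ inputs, so $\rho\ge\eta$. Since it can ignore extra inputs, we may assume that it has exactly $m=\lfloor(\rho-\eta/2)q\rfloor$ of them. Then
\begin{equation}\label{eq:m}
\eta q/4\le m\le kq\le n/2.
\end{equation}

\paragraph{The Hard Instances}
Let $s=\lceil\sqrt{qn}\rceil$, $b=\lfloor\eps s\rfloor$ and $\eps_0=b/s$. Then $q/s\le\nu$ and $s/n\le2\nu$. Since $\eps s\ge\eps q\ge1/\nu$, we also have $\eps/2\le\eps_0\le\eps$.

Define a distribution $P_0$ on $[s]^k$ as follows. With probability $\eps_0$, output $(i,\dots,i)$ for a uniform $i\in[b]$; we call such a sample \emph{diagonal}. Otherwise output a uniform point of $\{b+1,\dots,s\}^k$. Every marginal of $P_0$ is uniform on $[s]$, and $P_0$ is $\eps_0$-close to independent.

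For a tuple $\pi=(\pi_1,\dots,\pi_k)$ of permutations of $[n]$, let $P_\pi$ be the distribution obtained from $P_0$ by applying $\pi_j$ to coordinate $j$.

\paragraph{The Test}
Define $\psi(0)=0$ and $\psi(N)=(-1)^{N+1}\binom dN/d$ for $N\ge1$. For $\mathbf N=(N_1,\dots,N_k)$, define
\[
F(\mathbf N)=(1+2\theta)\,\ind{\mathbf N\ne0}-\sum_{j=1}^k\psi(N_j).
\]
Both functions vanish at $0$ and are bounded in absolute value by $M=2+k2^d=O(1)$. The next lemma says that $\psi$ estimates small Poisson means, while $F$ has nonnegative expectation for \emph{all} independent Poisson counts.

\begin{lemma}\label{lem:psi}
The following hold.
\begin{itemize}
\item[(i)] If $N\sim\Poi(a)$, then $\E\,\psi(N)\ge a\,(\ind{a\le\lambda}-\theta)$.
\item[(ii)] If $N_1,\dots,N_k$ are independent Poisson variables, then $\E\,F(\mathbf N)\ge\theta\Pr[\mathbf N\ne0]$.
\end{itemize}
\end{lemma}
\begin{proof}
For $N\sim\Poi(a)$, the definition of $L_d$ gives
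\[
\Psi(a):=\E\,\psi(N)=e^{-a}\,\frac{1-L_d(a)}{d}.
\]
If $a\le\lambda$, then $da\le1$, and so $1-L_d(a)\ge da-\sum_{N\ge2}(da)^N/(N!)^2\ge da(1-da)$. Hence $\Psi(a)\ge a(1-a)(1-da)\ge(1-\theta)a$. For every $a\geq 0$, Fact~\ref{fact:laguerre} gives
\[
\Psi(a)\ge-\frac{e^{-a/2}(1-e^{-a/2})}{d}\ge-\frac a{2d}\ge-\theta a.
\]
This proves (i).

Fact~\ref{fact:laguerre} also gives $\Psi(a)\le2/d\le\theta/k$. It further gives $|L_d'(t)|\le de^{a/2}$ for $0\le t\le a$. As $L_d(0)=1$, this implies $\Psi(a)\le a$. Let $a_j=\E N_j$, $A=\sum_ja_j$ and $x=\min(A,\theta)$. Using $1-e^{-x}\ge x/(1+x)$, we obtain
\[
\sum_j\Psi(a_j)\le x\le(1+\theta)(1-e^{-x})\le(1+\theta)(1-e^{-A})=(1+\theta)\Pr[\mathbf N\ne0],
\]
which proves (ii).
\end{proof}

The test is given in Figure~\ref{fig:test}.

\begin{figure}[ht]
\begin{framed}
\begin{description}
\item[Input] Permutations $\pi=(\pi_1,\dots,\pi_k)$ and a sequence of $q$ points of $[n]^k$.
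\item[-] Draw $q_1,\dots,q_k$ independently from $\Poi((1-\theta)q)$.
\item[-] Let $N_j(x)$ be the number of points among the first $\min(q_j,q)$ whose $j$-th coordinate is $x$.
\item[-] Compute
\[
U=\sum_{i=1}^bF\big(N_1(\pi_1(i)),\dots,N_k(\pi_k(i))\big),\qquad V=\sum_{j=1}^k\sum_{i=1}^s\psi\big(N_j(\pi_j(i))\big).
\]
\item[If] $U\ge-\theta\eps_0q$ and $V\ge(\rho-4k\theta)q$, return \textsf{accept}.
\item[Otherwise] return \textsf{reject}.
\end{description}
\end{framed}
\caption{The test applied to the output of a corrector.}\label{fig:test}
\end{figure}

\begin{lemma}[Completeness]\label{lem:complete}
Fix $\pi$, and let $\tP$ be a product distribution with $\dtv(\tP,P_\pi)\le\alpha$. The test accepts a sequence drawn from $\tP^{\otimes q}$ with probability $1-O(\nu)$.
\end{lemma}
\begin{proof}
By Chebyshev's inequality, some $q_j$ exceeds $q$ with probability $O(1/q)$. At this cost in probability, we may take the counts $N_j(\pi_j(i))$ to be independent Poisson variables with means $a_{j,i}=(1-\theta)q\,\tP_j(\pi_j(i))$.

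We start with $U$. Let $W$ be the expected number of $i\in[b]$ whose vector of counts is nonzero. The summands of $U$ are independent, so $\Var[U]\le M^2W$. By Lemma~\ref{lem:psi}(ii), $\E U\ge\theta W$. Therefore
\[
\Pr[U<-\theta\eps_0q]\le\frac{M^2W}{\theta^2(W+\eps_0q)^2}\le\frac{M^2}{\theta^2\eps_0q}=O(\nu).
\]

We turn to $V$. Let $A_j=\{\pi_j(i):i\in[s],\ a_{j,i}\le\lambda\}$ and $\ell_j=\tP_j(A_j)$. For each $j$, at most $q/\lambda$ indices $i$ have $a_{j,i}>\lambda$. Since the marginals of $P_0$ are uniform on $[s]$,
\[
P_\pi(A_1\times\dots\times A_k)\ge1-\frac{kq}{\lambda s}\ge1-\theta^k.
\]
As $\tP$ is a product distribution within distance $\alpha$ of $P_\pi$, we get $\prod_j\ell_j+\theta^k\ge1-\alpha$. By the AM--GM inequality and subadditivity of the $k$-th root,
\[
\sum_j\ell_j\ge k\Big(\prod_j\ell_j\Big)^{1/k}\ge\rho-k\theta.
\]
Lemma~\ref{lem:psi}(i) and $\rho\le k$ now give
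\[
\E V\ge(1-\theta)q\sum_j(\ell_j-\theta)\ge(1-\theta)(\rho-2k\theta)q\ge(\rho-3k\theta)q.
\]
Finally, $\Var[V]\le M^2\sum_{j,i}a_{j,i}\le M^2kq$. Hence $V<(\rho-4k\theta)q$ with probability $O(1/q)$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Let $\pi_1,\dots,\pi_k$ be independent uniform permutations. Apply any randomized map, not depending on $\pi$, to $m$ samples from $P_\pi$ to obtain $q$ points of $[n]^k$. The test accepts these points with probability $O(\nu)$.
\end{lemma}
\begin{proof}
Let $Z_1,\dots,Z_m$ be independent samples from $P_0$, so that the input $X$ is given by $X_{t,j}=\pi_j(Z_{t,j})$. The counts $N=(N_j(x))_{j,x}$ are a function of $X$ and of coins independent of $(Z,\pi)$. We use the following notation.
\begin{itemize}
\item Sample $t$ is \emph{isolated} if $Z_{t,j}\ne Z_{t',j}$ for all $j$ and all $t'\ne t$. Let $I$ be the set of isolated samples.
\item Let $I_0\subseteq I$ be the set of isolated diagonal samples, and $K=|I_0|$. Let $K'$ be the number of diagonal samples that are not isolated.
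\item A pair $(j,i)\in[k]\times[s]$ is \emph{guessed} if no $Z_{t,j}$ equals $i$ and yet $N_j(\pi_j(i))>0$. Let $H$ be the number of guessed pairs, and $H'$ the number of those with $i\le b$.
\item Let $F_t=F(N_1(X_{t,1}),\dots,N_k(X_{t,k}))$.
\end{itemize}

\begin{claim}\label{claim:errors}
With probability $1-O(\nu)$,
\[
M\big(k(m-|I|)+H\big)\le\theta q,\qquad M(K'+H')\le\theta\eps_0q,\qquad \eps_0m/2\le K\le2\eps_0m.
\]
\end{claim}
\begin{proof}
Two samples agree in a given coordinate with probability $1/s$. They are equal and diagonal with probability $b/s^2$, and a diagonal sample shares no coordinate with a non-diagonal one. Hence, by~\eqref{eq:m},
\[
\E[m-|I|]\le km^2/s=O(\nu q),\qquad \E K'\le\eps_0m^2/s=O(\nu\eps_0q).
\]
Next, condition on $Z$, $X$ and $N$. If no $Z_{t,j}$ equals $i$, then $\pi_j(i)$ is uniform over the values absent from coordinate $j$ of $X$. There are at least $n-m\ge n/2$ such values, and at most $q$ values have a positive count in coordinate $j$. Thus
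\[
\E H\le2ksq/n=O(\nu q),\qquad \E H'\le2kbq/n=O(\nu\eps_0q).
\]
Markov's inequality gives the first two bounds.

The variable $K+K'$ is binomial with mean $\eps_0m\geq\eta\eps q/8$. By Chebyshev's inequality it lies in $[\frac34\eps_0m,2\eps_0m]$ with probability $1-O(\nu)$. The second bound and~\eqref{eq:m} give $K'\le\theta\eps_0q\le\eps_0m/4$, and the third bound follows.
\end{proof}

The next claim expresses the fact that the corrector cannot recognize diagonal samples.

\begin{claim}\label{claim:symmetry}
With probability $1-O(\nu)$, the set $I$ is nonempty and
\[
\sum_{t\in I_0}F_t\le\frac K{|I|}\sum_{t\in I}F_t+\theta\eps_0q.
\]
\end{claim}
\begin{proof}
Let $\Pi$ be the equality pattern of $Z$, which records for each $j,t,t'$ whether $Z_{t,j}=Z_{t',j}$. It is also the equality pattern of $X$, and it determines $I$. Given $Z$, the array $X$ is uniform among all arrays with pattern $\Pi$. Therefore $Z$ and $(X,N)$ are conditionally independent given $\Pi$.

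The samples $Z_t$ are exchangeable, and permuting the samples in $I$ leaves $\Pi$ unchanged. It follows that, conditioned on $(X,N,K)$, the set $I_0$ is a uniformly random $K$-element subset of $I$. This conditioning fixes the numbers $F_t$. So $\sum_{t\in I_0}F_t$ has conditional mean $(K/|I|)\sum_{t\in I}F_t$ and conditional variance at most $KM^2$.

By Claim~\ref{claim:errors}, $0<K\le2\eps_0kq$ with probability $1-O(\nu)$. For such $K$, Chebyshev's inequality bounds the probability of a deviation larger than $\theta\eps_0q$ by $O(1/(\eps_0q))=O(\nu)$.
\end{proof}

We show that the test rejects whenever the conclusions of both claims hold.

Each nonzero summand of $V$ corresponds to a coordinate of an isolated sample, to a coordinate of a non-isolated sample, or to a guessed pair. Hence
\[
V\le\sum_{t\in I}\sum_j\psi(N_j(X_{t,j}))+\theta q\le(1+2\theta)m-\sum_{t\in I}F_t+\theta q.
\]
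If $V<(\rho-4k\theta)q$, the test rejects. Otherwise, using $m\le(\rho-\eta/2)q$ and $m\le kq$,
\[
\sum_{t\in I}F_t\le\Big(\rho-\frac\eta2+2k\theta\Big)q-(\rho-4k\theta)q+\theta q\le\Big(7k\theta-\frac\eta2\Big)q\le-\frac{\eta q}4.
\]
Now consider $U$. If $(i,\dots,i)$ occurs exactly once among the $Z_t$, then the $i$-th summand of $U$ is $F_t$ for the corresponding $t\in I_0$. At most $K'$ indices $i\le b$ occur more than once. An index $i\le b$ that never occurs contributes zero unless some pair $(j,i)$ is guessed. Since $K/|I|\ge K/m\ge\eps_0/2$, we conclude that
\[
U\le\sum_{t\in I_0}F_t+M(K'+H')\le-\frac{\eta\eps_0q}8+2\theta\eps_0q<-\theta\eps_0q,
\]
and the test rejects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every $P_\pi$ is $\eps$-close to independent. By Definition~\ref{def:batch} and Lemma~\ref{lem:complete}, for every $\pi$ the test accepts the output of the corrector with probability at least $1-\delta-O(\nu)$. By Lemma~\ref{lem:sound}, the average of this probability over $\pi$ is $O(\nu)$. Hence $\delta\ge1-O(\nu)$.
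\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:online}]
We may assume $\rho\ge\eta$. Let $u$ be the infimum, over inputs $\eps$-close to independent, of the probability that the first $q$ outputs use at most $\lfloor(\rho-\eta)q\rfloor$ samples. Fact~\ref{fact:truncate} and Theorem~\ref{thm:lower} give $\delta+1-u\ge1-o(1)$, that is, $u\le\delta+o(1)$.
\end{proof}

\section{Correcting Large Batches}\label{sec:large}

In Section~\ref{ssec:upper} we prove Theorem~\ref{thm:upper}, and in Section~\ref{ssec:one} we prove Theorem~\ref{thm:one}.

\subsection{Correction Algorithm}\label{ssec:upper}

The corrector detaches one coordinate at a time, using the procedure \textsc{Split} of Figure~\ref{fig:split}. The input to \textsc{Split} is a stream of independent samples from a distribution $D$ on $\mathcal X\times[n]$, where $\mathcal X$ is any finite set. We call the two parts of a sample its \emph{item} and its \emph{label}. Let $p$ be the distribution of the label, and for $p(y)>0$ let $D_y$ be the distribution of the item given the label $y$.

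\begin{figure}[ht]
\begin{framed}
\begin{description}
\item[Input] Parameters $\gamma\in(0,1/4]$ and $\kappa\ge1$, and sample access to $D$.
\item[Set-up] Draw $m_0=\lceil2n\kappa/\gamma^2\rceil$ samples. For each sample $(x,y)$, append $x$ to a queue $Q_y$. Let $\hat p$ be the empirical distribution of these labels, and set
\[
w(y)=\max\big\{0,\ (1-\gamma)\hat p(y)-\gamma/n\big\}\quad(y\in[n]),\qquad w(0)=1-\sum_{y\in[n]}w(y).
\]
\item[On request $t$] do the following.
\begin{enumerate}
\item Draw a sample $(x,y)$. Append $x$ to $Q_y$ and set $Y_t=y$.
\item Draw $J_t\in\{0,1,\dots,n\}$ from $w$, using fresh randomness.
\item If $J_t=0$, draw another sample and let $X_t$ be its item.
\item If $J_t\ne0$ and $Q_{J_t}$ is nonempty, remove its front element and call it $X_t$. If $J_t\ne0$ and $Q_{J_t}$ is empty (a \emph{shortage}), draw samples until one has label $J_t$, and let $X_t$ be its item.
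\item Return $(X_t,Y_t)$.
\end{enumerate}
\end{description}
\end{framed}
\caption{The procedure \textsc{Split}.}\label{fig:split}
\end{figure}

Since $1-2\gamma\le\sum_{y\in[n]}w(y)\le1$, we have $0\le w(0)\le2\gamma$. If $w(y)>0$ for some $y\in[n]$, then $y$ has been observed, so $p(y)>0$ and Step~4 terminates almost surely. Define
\[
D'=\sum_{y:\,p(y)>0}\big(w(y)+w(0)p(y)\big)\,D_y .
\]
This distribution on $\mathcal X$ depends on the run only through the set-up labels.

\paragraph{Proof of Correctness}
We first identify the law of the output.

\begin{lemma}[Exactness]\label{lem:exact}
Conditioned on the set-up labels, the pairs $(X_t,Y_t)$, $t\ge1$, are independent samples from $D'\otimes p$.
\end{lemma}
\begin{proof}
Condition on the set-up labels throughout. Let $Y_t'$ be the label of the input sample whose item becomes $X_t$. It equals $J_t$ if $J_t\ne0$, and it is the label of a fresh sample otherwise. So, whatever happened before request $t$, the variables $Y_t$ and $Y_t'$ are independent, with laws $p$ and $y\mapsto w(y)+w(0)p(y)$ respectively. Thus the pairs $(Y_t,Y_t')$ are independent and identically distributed, with independent components.

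Now condition further on all labels of the input stream and on all the $J_t$. The procedure never inspects an item, so this fixes which input sample supplies each $X_t$. No sample is used for two values of $t$. Given the labels, the items of the input stream are independent, and an item with label $y$ has law $D_y$. Hence the $X_t$ are conditionally independent, with laws $D_{Y_t'}$. Averaging over the $Y_t'$ proves the lemma.
\end{proof}

Next we show that $w$ lies below $p$, and that this prevents shortages for all time.

\begin{lemma}[Sample complexity]\label{lem:cost}
With probability at least $1-(2n+1)e^{-\kappa}$, we have $w(y)\le p(y)$ for all $y\in[n]$, and for every $t$ the set-up and the first $t$ requests together use at most $(1+4\gamma)t+m_0+\kappa$ samples.
\end{lemma}
\begin{proof}
Fix $y\in[n]$. Since $m_0\hat p(y)$ is binomial and $e^{\gamma/2}-1\le\frac\gamma2(1+\frac\gamma2)$,
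\[
\E\exp\big(\tfrac\gamma2m_0\hat p(y)\big)\le\exp\big(\tfrac\gamma2(1+\tfrac\gamma2)m_0p(y)\big).
\]
By Markov's inequality, $\hat p(y)>(1+\frac\gamma2)p(y)+\frac\gamma n$ with probability at most $e^{-m_0\gamma^2/(2n)}\le e^{-\kappa}$. As $(1-\gamma)(1+\frac\gamma2)\le1-\frac\gamma2$, with probability at least $1-ne^{-\kappa}$ we have
\begin{equation}\label{eq:below}
w(y)\le(1-\gamma/2)\,p(y)\qquad\text{for all }y\in[n].
\end{equation}
Condition on set-up labels for which~\eqref{eq:below} holds.

Fix $y\in[n]$ with $w(y)>0$. Then $\hat p(y)\ge\gamma/n$, so $Q_y$ starts with at least $2\kappa/\gamma$ elements. The first shortage at $y$ can occur only at a time $t$ when
\[
S_t=\sum_{i\le t}\big(\ind{J_i=y}-\ind{Y_i=y}\big)
\]
exceeds $2\kappa/\gamma$. Let $z=1/(1-\gamma/2)$. By~\eqref{eq:below},
\[
\E\,z^{\ind{J_i=y}-\ind{Y_i=y}}=\big(1+(z-1)w(y)\big)\Big(1-\frac{z-1}zp(y)\Big)\le e^{(z-1)(w(y)-p(y)/z)}\le1.
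\]
So $z^{S_t}$ is a supermartingale. By Ville's inequality, a shortage at $y$ ever occurs with probability at most $z^{-2\kappa/\gamma}\le e^{-\kappa}$.

Finally, $\E\,e^{\ind{J_i=0}-4\gamma}\le e^{2\gamma(e-1)-4\gamma}\le1$. By Ville's inequality again, except with probability $e^{-\kappa}$, for every $t$ at most $4\gamma t+\kappa$ of $J_1,\dots,J_t$ are zero. In the absence of shortages, request $i$ uses $1+\ind{J_i=0}$ samples. A union bound completes the proof.
\end{proof}

It remains to bound the effect of the reweighting. The only property of $w$ needed for this, besides $w(0)\le 2\gamma$, is that $w\le p$.

\begin{lemma}[Closeness]\label{lem:close}
Suppose that $w(y)\le p(y)$ for all $y\in[n]$. Then for all distributions $R'$ on $\mathcal X$ and $r$ on $[n]$,
\[
\dtv(D',R')\le(1+2\gamma)\,\dtv(D,R'\otimes r).
\]
\end{lemma}
\begin{proof}
Let $c(y)=w(0)+w(y)/p(y)$, with $0/0=0$. Then $0\le c(y)\le1+2\gamma$ and $\sum_yc(y)p(y)=1$. Fix $A\subseteq\mathcal X$ and let
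\[
\varphi(x,y)=c(y)\big(\ind{x\in A}-R'(A)\big).
\]
We have $\E_D\varphi=D'(A)-R'(A)$ and $\E_{R'\otimes r}\varphi=0$. The values of $\varphi$ lie between $-(1+2\gamma)R'(A)$ and $(1+2\gamma)(1-R'(A))$, an interval of length $1+2\gamma$. Hence $|D'(A)-R'(A)|\le(1+2\gamma)\dtv(D,R'\otimes r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set $\gamma=\eta/(8k)$ and $\kappa=\ln(3kn/\delta)$, so that $(1+4\gamma)^k\le e^{\eta/2}\le1+\eta$. We chain $k-1$ copies of \textsc{Split}, numbered $j=k,k-1,\dots,2$. Copy $j$ works on $[n]^{j-1}\times[n]$ and returns pairs $(X^{(j)}_t,Y^{(j)}_t)$. Copy $k$ reads samples from $P$. For $j<k$, copy $j$ reads the stream $X^{(j+1)}_1,X^{(j+1)}_2,\dots$, making requests to copy $j+1$ as needed. The $t$-th output of the corrector is
\[
\big(X^{(2)}_t,\ Y^{(2)}_t,\ Y^{(3)}_t,\ \dots,\ Y^{(k)}_t\big).
\]
These values are available once copy $2$ has served $t$ requests, because every request reads at least one sample.

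\emph{Exactness.} Let $D^{(k)}=P$, and let $D^{(j-1)}$ be the distribution $D'$ defined by copy $j$ for the input distribution $D^{(j)}$. Let $\tP_j$ be the last marginal of $D^{(j)}$, so that $\tP_1=D^{(1)}$. By Lemma~\ref{lem:exact}, given the set-up labels of copy $k$, the streams $X^{(k)}$ and $Y^{(k)}$ are independent of each other, and consist of independent samples from $D^{(k-1)}$ and $\tP_k$ respectively. The remaining copies are functions of $X^{(k)}$ and of fresh randomness, so they are conditionally independent of $Y^{(k)}$. By induction, given the set-up labels of all copies, the outputs are independent samples from $\tP=\tP_1\otimes\dots\otimes\tP_k$. Since $\tP$ is a function of these labels, the same holds given $\tP$.

The same induction lets us apply Lemma~\ref{lem:cost} to each copy. Its conclusion holds for all copies except with probability $(k-1)(2n+1)e^{-\kappa}\le\delta$, and we assume this from now on.

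\emph{Closeness.} Let $R$ be a product distribution with $\dtv(P,R)\le\eps$. By Lemma~\ref{lem:close} and downward induction on $j$,
\[
\dtv(D^{(j)},R_1\otimes\dots\otimes R_j)\le(1+2\gamma)^{k-j}\eps\le(1+\eta)\eps.
\]
Thus $\dtv(\tP_j,R_j)\le(1+\eta)\eps$ for every $j$, and $\dtv(\tP,P)\le k(1+\eta)\eps+\eps$.

\emph{Sample complexity.} Composing the $k-1$ bounds from Lemma~\ref{lem:cost}, the first $q$ outputs use at most
\[
(1+4\gamma)^{k-1}\big(q+(k-1)(m_0+\kappa)\big)\le(1+\eta)q+2k(m_0+\kappa)
\]
samples from $P$. The last term is $O(k^3n\log(kn/\delta)/\eta^2)$.
\end{proof}

\subsection{Sample Complexity Lower Bound}\label{ssec:one}

The idea is that $q$ correct outputs carry almost as much information about $P$ as $q$ genuine samples do, and a corrector cannot create information.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that a batch $(0,\alpha,1/2)$-corrector has $m\le(1-\eta)q$ inputs. In this proof, set
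\[
\theta=\eta/20,\qquad h=\lfloor n/2\rfloor,\qquad \beta=\min\big\{\theta,\sqrt{\theta h/q}\big\}.
\]
By taking $c$ small in terms of $\eta$, we can make $\alpha/\beta$ as small as we wish, and $h$ and $\beta^2q$ as large as we wish.

Identify $2h$ elements of $[n]$ with $[h]\times\{\pm1\}$. For $\sigma\in\{\pm1\}^h$, let $p_\sigma(i,z)=(1+\beta\sigma_iz)/(2h)$. Let $P_\sigma$ be the product distribution with first marginal $p_\sigma$ and all other coordinates equal to $1$. For a sequence of $q$ points, let $\Delta_i$ be the number of first coordinates equal to $(i,1)$ minus the number equal to $(i,-1)$. Let $\mathcal E$ be the event that both of the following hold:
\begin{itemize}
\item $\langle\sigma,\Delta\rangle\ge(1-2\theta)\beta q$;
\item some $\Delta'\in\mathbb Z^h$ satisfies $\|\Delta'-\Delta\|_1\le\theta\beta q$ and $\|\Delta'\|_2^2\le(1+2\theta)q$.
\end{itemize}

\begin{claim}\label{claim:likely}
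If $\dtv(\tP,P_\sigma)\le\alpha$, then $\mathcal E$ has probability at least $0.9$ under $\tP^{\otimes q}$.
\end{claim}
\begin{proof}
Couple the first coordinates with independent samples $(i_t,z_t)$ from $p_\sigma$, so that each pair differs with probability at most $\alpha$. Let $\Delta'$ be the vector of differences of the new sample. Then $\E\|\Delta'-\Delta\|_1\le2\alpha q$, so $\|\Delta'-\Delta\|_1\le\theta\beta q$ except with probability $2\alpha/(\theta\beta)$.

The signs $\xi_t=\sigma_{i_t}z_t$ have mean $\beta$ and are independent of the uniform indices $i_t$. Thus $\langle\sigma,\Delta'\rangle=\sum_t\xi_t$ is at least $(1-\theta)\beta q$ except with probability $1/(\theta^2\beta^2q)$.

Finally, $\|\Delta'\|_2^2=q+2\sum_{t<u}g_{tu}$, where $g_{tu}=\xi_t\xi_u\ind{i_t=i_u}$. We have $\E g_{12}=\beta^2/h$, $\E g_{12}^2=1/h$ and $\E g_{12}g_{13}=\beta^2/h^2$, and terms with disjoint indices are independent. Since $\beta^2q\le\theta h$,
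\[
\E\|\Delta'\|_2^2\le(1+\theta)q,\qquad \Var\big[\|\Delta'\|_2^2\big]\le\frac{2q^2}h+\frac{4q^3\beta^2}{h^2}\le\frac{3q^2}h.
\]
So $\|\Delta'\|_2^2\le(1+2\theta)q$ except with probability $3/(\theta^2h)$. These three events imply $\mathcal E$, and for small $c$ their failure probabilities sum to at most $0.1$.
\end{proof}

Draw $\sigma$ uniformly and compare two experiments. Under $\Pr_1$, the corrector receives $m$ samples from $P_\sigma$. Under $\Pr_0$, the first coordinates of its inputs are instead uniform on $[h]\times\{\pm1\}$, independently of $\sigma$. In both, $\mathcal E$ refers to the output. By Claim~\ref{claim:likely} and Definition~\ref{def:batch}, $\Pr_1[\mathcal E]\ge0.4$.

Under $\Pr_0$, the output is independent of $\sigma$. Condition on an output that satisfies the second requirement of $\mathcal E$, and fix a witness $\Delta'$. The first requirement then forces $\langle\sigma,\Delta'\rangle\ge(1-3\theta)\beta q$. By Hoeffding's inequality,
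\begin{equation}\label{eq:null}
\Pr\nolimits_0[\mathcal E]\le\exp\left(-\frac{(1-3\theta)^2\beta^2q}{2(1+2\theta)}\right)\le\exp\left(-(1-8\theta)\frac{\beta^2q}2\right).
\end{equation}

Under $\Pr_1$, the log-likelihood ratio of the two experiments is a sum of $m$ independent terms $\ln(1+\beta\xi)$, where $\xi$ is a sign of mean $\beta$. Each term has absolute value at most $2\beta$ and mean
\[
\sum_{r\ge1}\frac{\beta^{2r}}{2r(2r-1)}\le(1+\theta)\frac{\beta^2}2.
\]
By Chebyshev's inequality, the sum exceeds $\Lambda=(1-\eta+2\theta)\beta^2q/2$ with probability at most $16/(\theta^2\beta^2q)\le0.1$. Therefore $\Pr_0[\mathcal E]\ge e^{-\Lambda}(0.4-0.1)$. Comparing with~\eqref{eq:null} and using $\theta=\eta/20$, we obtain $\eta\beta^2q/4\le\ln(10/3)$. This is false for small $c$.
\end{proof}

\appendix

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Fact~\ref{fact:baseline}]
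Let $R$ be a product distribution with $\dtv(P,R)\le\eps$. Then $\dtv(P_j,R_j)\le\eps$ for each $j$, so $\dtv(\bigotimes_jP_j,R)\le k\eps$. The triangle inequality gives (i).

For (ii), let $\hat P_j$ be the $j$-th empirical marginal of $m$ samples. By Hoeffding's inequality for averages and a union bound over the subsets of $[n]$, we have $\Pr[\dtv(\hat P_j,P_j)>\eps]\le2^ne^{-2m\eps^2}$. This is at most $\delta/k$ for some $m=O((n+\log(k/\delta))/\eps^2)$. The corrector outputs samples from $\bigotimes_j\hat P_j$, which with probability at least $1-\delta$ is within distance $k\eps+(k+1)\eps$ of $P$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:truncate}]
The first $q$ outputs of the corrector have law $\E[\tP^{\otimes q}]$. This is within distance $\delta$ of $\E[\tP^{\otimes q}\mid\dtv(\tP,P)\le\alpha]$, which is a mixture of the kind required by Definition~\ref{def:batch}. Run the corrector on the $m$ given inputs, and return an arbitrary sequence if it asks for more before producing $q$ outputs. This changes the law of the output by at most $1-u$ in total variation distance.
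\end{proof}

\end{document}
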